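# The density of average orders of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average order $o(G)$ of a finite group $G$ is the mean of the orders of its elements. Lazorec and Tărnăuceanu asked whether the numbers $o(G)$ are dense in some half-line $[a,\infty)$. We prove that this happens exactly when $a\geq 4$. Below $4$, every limit point of the set of average orders is rational. This is deduced from a structure theorem for the finite groups with $o(G)\leq 4-\varepsilon$.

## 1. Introduction.

All groups in this paper are finite. Writing $|x|$ for the order of an element $x$, we put
$$o(G)=\frac1{|G|}\sum_{x\in G}|x|\qquad\text{and}\qquad \mathcal O=\{o(G)\mid G\text{ a finite group}\}.$$

The average order arose in Jaikin-Zapirain's work on class numbers [8] and was studied further in [9]. Small values of $o(G)$ restrict $G$ strongly. Herzog, Longobardi and Maj [7] proved that $G$ is solvable if $o(G)<211/60$, and Tărnăuceanu [16] proved that $G$ is supersolvable if $o(G)<31/12$.

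Lazorec and Tărnăuceanu [12] showed that $\mathcal O$ is not dense in $[a,\infty)$ when $a\leq 13/6$, and they raised the following question.

**Problem.** *Is there a real number $a$ such that $\mathcal O$ is dense in $[a,\infty)$?*

We answer this question and determine all such $a$.

**Theorem A.** *Every real number $\alpha\geq4$ is a limit point of $\mathcal O$. It is enough to use supersolvable groups.*

**Theorem B.** *Every limit point of $\mathcal O$ which is smaller than $4$ is rational. In particular, $\mathcal O$ is nowhere dense in $[1,4]$.*

Thus the closure of $\mathcal O$ consists of $[4,\infty)$ and a set of rational numbers, and **$\mathcal O$ is dense in $[a,\infty)$ if and only if $a\geq4$**.

Theorem B rests on the following description of the groups whose average order stays away from $4$.

**Theorem C.** *For each $\varepsilon>0$ there is an integer $k$ such that every group $G$ with $o(G)\leq4-\varepsilon$ satisfies one of the following conditions.*

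1. *$G$ has a normal nilpotent subgroup of class at most $2$, whose index and exponent are at most $k$.*
2. *$G=N\rtimes P$, where $N$ is a $3'$-group of order at most $k$ and $P$ has exponent $3$.*

In particular, a solvable group with $o(G)\leq 4-\varepsilon$ has derived length bounded in terms of $\varepsilon$. Here too the constant $4$ is best possible. Indeed, groups of exponent $4$ satisfy $o(G)<4$, and by Razmyslov's theorem [15] their derived lengths are unbounded.

We write $i_n(G)$ for the number of elements of order $n$, and $s_3(G)$ for the number of solutions of $x^3=1$ in $G$. The probability that two random elements of $G$ commute is $cp(G)$, the solvable radical is $R(G)$, and $\varphi$ is Euler's function. A quantity is *$\varepsilon$-bounded* if it has an upper bound depending only on $\varepsilon$. Other notation follows [4].

Section 2 lists the results which we quote. Theorems B and C depend, through this list, on the classification of finite simple groups. Section 3 contains three lemmas, which are used in Section 4 to obtain the main part of Theorem C. Section 5 deals with limit points, Section 6 contains the construction needed for Theorem A, and the proofs are completed in Section 7.

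It will be useful to separate the contribution of the involutions to $o(G)$ from that of the elements of order $3$. For $g\in G$ define
$$w(g)=\begin{cases}3&\text{if } g^3=1,\\ \max\{|g|,4\}&\text{otherwise,}\end{cases}$$
and for a non-empty subset $S$ of $G$ let $\mu(S)$ be the mean of $w$ on $S$. We close the introduction with the basic properties of $\mu$.

**Lemma 1.1.** *Let $N$ be a normal subgroup of $G$.*

1. *$o(G)=\mu(G)-2(i_2(G)+1)/|G|$.*
2. *$\mu(G)\geq 4-s_3(G)/|G|\geq3$.*
3. *If $gN$ has order $n$ in $G/N$ and $n\neq1,3$, then $\mu(gN)\geq\max\{n,4\}$.*
4. *$\mu(G/N)\leq\mu(G)$.*

*Proof.* We have $w(g)=|g|+2$ if $g^2=1$, and $w(g)=|g|$ otherwise. This gives (1), and (2) is clear. The order of $gN$ in $G/N$ divides the order of each element of $gN$, as in [7, Lemma 3.1]. Hence $w$ does not increase on passing to $G/N$, which gives (3) and (4). ∎

## 2. Some known results.

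By the Frobenius–Schur formula and the Cauchy–Schwarz inequality,
$$i_2(G)+1\leq\sum_{\chi\in \mathrm{Irr}(G)}\chi(1)\leq |G|\sqrt{cp(G)}.\tag{2.1}$$
We combine this with a theorem of P. M. Neumann [14].

**Proposition 2.1.** *If $cp(G)\geq\delta>0$, then $G$ has a normal subgroup $H$ such that $|G:H|$ and $|H'|$ are $\delta$-bounded.*

The next two propositions concern the equation $x^3=1$.

**Proposition 2.2.**

1. *If $G$ is non-solvable, then $s_3(G)\leq\frac7{20}|G|$.*
2. *If $G$ is a $3$-group and $s_3(G)>\frac79|G|$, then $s_3(G)=|G|$.*

*Proof.* See [2, Lemma 2.16] for (1) and [10] for (2). ∎

**Proposition 2.3.** *If $s_3(G)\geq\delta|G|$ with $\delta>0$, then $|G:R(G)|$ is $\delta$-bounded.*

*Proof.* Larsen and Shalev [11] proved that the orders of the non-abelian composition factors of $G$ are $\delta$-bounded. Bors [1] proved that the word $x^3$ is multiplicity-bounding. This means that the multiplicity of each such factor $S$ is bounded in terms of $S$ and $\delta$. So the socle of $G/R(G)$ has $\delta$-bounded order, and $G/R(G)$ embeds in the automorphism group of this socle. ∎

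We also use the following classical facts.

**Proposition 2.4.**

1. *A group with a fixed-point-free automorphism of order $3$ is nilpotent of class at most $2$.*
2. *If $x$ is a $3$-element of $G$ and $x\notin O_3(G)$, then $\langle x,y\rangle$ is not a $3$-group for some conjugate $y$ of $x$.*
3. *If $\lambda\neq0$ is algebraic over $\mathbb F_3$, then the matrices $\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}$ and $\begin{pmatrix}1&0\\1&1\end{pmatrix}$ generate a group of even order.*
4. *If $G$ is solvable and $O_{3'}(G)=1$, then $C_G(O_3(G))\leq O_3(G)$.*

*Proof.* For (1) see [13]. The other statements are contained in the theorems of Baer–Suzuki, Dickson and Hall–Higman; see Theorems 3.8.2, 2.8.4 and 6.3.2 of [4]. ∎

## 3. Some preliminary results.

Our first lemma estimates $\mu$ on cosets of prime order. Similar estimates for $o(G)$ appear in [7, Section 6].

**Lemma 3.1.** *Let $N$ be a normal subgroup of $G$ and let $g\in G$.*

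1. *If $gN$ has order $3$ in $G/N$ and a proportion $a$ of its elements have order $3$, then $\mu(gN)\geq6-3a$.*
2. *If $|g|=3$ and $N$ is a $3'$-group, then $\mu(gN)\geq6-3/|C_N(g)|$.*
3. *If $|g|=2$ and $N$ is a $3$-group, then $\mu(gN)\geq6-2/|C_N(g)|$.*

*Proof.* In all three cases an element of $gN$ either has prime order or has order at least $6$. This proves (1). In (2) and (3), Sylow's theorem in $\langle g\rangle N$ shows that the elements of prime order in $gN$ are the $N$-conjugates of $g$. They form a proportion $1/|C_N(g)|$ of the coset. ∎

**Lemma 3.2.** *If $\mu(G)<4-1/|G|$, then every normal $3'$-subgroup of $G$ is nilpotent of class at most $2$.*

*Proof.* Suppose that each element $x$ of order $3$ commutes with an element $t_x$ of prime order different from $3$. The products $xt_x$ are distinct and have order at least $6$. Therefore
$$\sum_{g\in G}(w(g)-4)\geq-1-i_3(G)+2i_3(G)\geq-1,$$
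contrary to the hypothesis. So the centralizer of some element $x$ of order $3$ is a $3$-group. This element acts fixed-point-freely on every normal $3'$-subgroup, and Proposition 2.4(1) applies. ∎

An element $x$ of order $3$ is called *quadratic* on an $\mathbb F_3\Gamma$-module $M$ if $(x-1)^2$ annihilates $M$.

**Lemma 3.3.** *Let $O_3(\Gamma)=1$ and let $M$ be a faithful finite $\mathbb F_3\Gamma$-module. Then at most $i_6(\Gamma)$ elements of order $3$ are quadratic on $M$.*

*Proof.* It suffices to show that each quadratic element $x$ commutes with an involution $t_x$, since the elements $xt_x$ are then distinct and have order $6$.

By Proposition 2.4(2), choose a conjugate $y$ of $x$ such that $H=\langle x,y\rangle$ is not a $3$-group. Extend scalars to the algebraic closure $F$ of $\mathbb F_3$, and put
$$X=x-1,\qquad Y=y-1,\qquad c=XY+YX.$$
Since $X^2=Y^2=0$, the operator $c$ commutes with $X$ and $Y$. Hence its generalized eigenspaces $M_\lambda$ are $H$-invariant.

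We have $(XY)^{j+1}=XYc^j$ for all $j\geq 0$. So $X$ and $Y$ generate a nilpotent algebra on $M_0$, and $H$ induces a $3$-group on $M_0$.

Now let $\lambda\neq0$ and $M_\lambda\neq 0$, and restrict all operators to $M_\lambda$. As $c$ is invertible, we have $M_\lambda=\operatorname{im}X+\operatorname{im}Y$ and $\ker X\cap\ker Y=0$. Put $U=\ker X$. It follows that $U=\operatorname{im}X$, that $M_\lambda=U\oplus YU$, and that $Y$ is injective on $U$. Moreover $XYu=cu$ for $u\in U$. Thus $x$ and $y$ act as the matrices
$$\begin{pmatrix}1&c\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\1&1\end{pmatrix}$$
over the commutative local ring $\Lambda=F[c|_U]$.

If $g\in SL_2(\Lambda)$ and $g^2=1$, then the Cayley–Hamilton theorem gives $\operatorname{tr}(g)g=2$, so $g$ is a scalar matrix. Consequently every involution of $H$ commutes with $x$ on each $M_\lambda$, and hence commutes with $x$ in $\Gamma$.

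Finally, $M\neq M_0$ because $H$ is not a $3$-group. Reducing the above matrices modulo the maximal ideal of $\Lambda$, we see from Proposition 2.4(3) that $|H|$ is even. ∎

## 4. Groups with $\mu(G)<4$.

In this section we write $R=R(G)$, and we define normal subgroups $N\leq V$ of $G$ by
$$N=O_{3'}(R),\qquad V/N=O_3(R/N).$$
Notice that if $V=N$, then $R=N$.

**Lemma 4.1.** *Suppose that $\mu(G)<4$ and $V\neq N$. Then $G/V$ is a $2$-group. If moreover $G\neq V$, then $V/N$ is abelian.*

*Proof.* By Lemma 1.1(4) we may assume that $N=1$, so that $V$ is a non-trivial $3$-group. Let $M$ be the direct sum of the factors of a $G$-chief series of $V$, and let $K$ be the kernel of the action of $G$ on $M$. Then $V\leq K$. Also $O_3(G/K)=1$, since $M$ is completely reducible.

Every $3'$-element of $K$ centralizes $V$, because it acts trivially on the factors of a normal series of $V$. By Proposition 2.4(4), $K\cap R$ is therefore a $3$-group, and so $K\cap R=V$.

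*We first show that $K=V$.* Otherwise $K$ is non-solvable. We shall prove that $\mu(gK)\geq4$ for every $g\in G$, which contradicts $\mu(G)<4$. By Lemma 1.1(3), only cosets of order $1$ or $3$ need to be considered.

Let $gK$ have order $3$, and let $a$ be the proportion of its elements which have order $3$. The coset $g^{-1}K$ has the same proportion. Proposition 2.2(1), applied to $\langle g\rangle K$, gives $2a\leq3\cdot\frac7{20}$. By Lemma 3.1(1),
$$\mu(gK)\geq6-\frac{63}{40}>4.$$

Next consider $K$ itself. If $y\in K$ has order $2$ or $4$, then $y$ centralizes $V$. All other elements of $yV$ then have order at least $6$, and hence $\mu(yV)\geq6-2/|V|>5$. Outside the cosets of this kind, each element $g$ of $K$ satisfies $g^3=1$ or $w(g)\geq5$. Using Proposition 2.2(1) again, we get
$$\mu(K)\geq5-\frac{2s_3(K)}{|K|}\geq5-\frac7{10}>4.$$
This proves that $K=V$.

*Now put $\Gamma=G/V$.* This group acts faithfully on $M$, and $O_3(\Gamma)=1$. We regard each $\gamma\in\Gamma$ as a subset of $G$. Let $q$ be the number of quadratic elements of order $3$ in $\Gamma$, and let $q'$ be the number of remaining elements of order $3$. Let $h$ be the number of elements of $\Gamma$ of order at least $5$.

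Suppose that $\gamma$ has order $3$ and is not quadratic. Then $1+\gamma+\gamma^2=(\gamma-1)^2$ is non-zero on some chief factor $A/B$ of our series. For $g\in\gamma$ and $a\in A$ we have
$$(ga)^3\equiv g^3a^{g^2}a^ga\pmod B,$$
and $a\mapsto a^{g^2}a^gaB$ is a non-trivial homomorphism from $A$ to $A/B$. So at most one third of the elements of each coset $gA\subseteq\gamma$ have order $3$. By Lemma 3.1(1), $\mu(\gamma)\geq5$.

For the identity and for the quadratic elements we use $\mu(\gamma)\geq3$. For all elements of order other than $1$ and $3$ we use Lemma 1.1(3). Together with Lemma 3.3, it gives
$$\sum_{|\gamma|\geq5}(\mu(\gamma)-4)\geq h+i_6(\Gamma)\geq h+q.$$
Adding these estimates, we obtain
$$0>\sum_{\gamma\in\Gamma}(\mu(\gamma)-4)\geq-1+q'+h+\sum_{|\gamma|=2}(\mu(\gamma)-4),$$
and the terms of the last sum are non-negative. Hence $q'=h=0$, and then $q\leq i_6(\Gamma)=0$. Thus $\Gamma$ is a $2$-group. The same inequality shows that $\mu(\gamma)<5$ for every involution $\gamma$ of $\Gamma$.

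If $\Gamma\neq1$, choose an involution $t\in G$. Since $\mu(tV)<5$, Lemma 3.1(3) yields $C_V(t)=1$. So $t$ inverts $V$, and $V$ is abelian. ∎

The next lemma shows that $N$ and $V/N$ cannot both be large.

**Lemma 4.2.** *Let $W=L\rtimes P$, where $L$ is a solvable $3'$-group and $P$ is a $3$-group. If $\mu(W)\leq4-\varepsilon$ with $\varepsilon>0$, then*
$$|P|<9/\varepsilon\qquad\text{or}\qquad|L|<(3/\varepsilon)^{27/\varepsilon}.$$

*Proof.* We have $\varepsilon\leq1$ by Lemma 1.1(2). Put $\eta=\varepsilon/9$ and suppose that both inequalities fail. Then $1/|P|\leq\eta$ and $|L|^{\eta/3}\geq3/\varepsilon$.

Take a $P$-invariant subnormal series of $L$ whose factors $M_1,\dots,M_r$ are elementary abelian and irreducible under $P$. The action is coprime, so $|C_L(x)|=\prod_i|C_{M_i}(x)|$ for $x\in P$. Define
$$E_i=\{x\in P\mid x^3\neq1\ \text{ or }\ |C_{M_i}(x)|\geq|M_i|^{1/3}\}.$$

We claim that $|E_i|\geq|P|/3$. This is clear if $P$ centralizes $M_i$. Otherwise let $\bar z$ be a central element of order $3$ in $\bar P=P/C_P(M_i)$. By irreducibility, $\bar z$ has no non-trivial fixed points on $M_i$. Let $\bar x\in\bar P$.

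- If $\bar x^3\neq1$, then all preimages of $\bar x$ lie in $E_i$.
- If $\bar x^3=1$, then $M_i$ is the direct sum of the fixed spaces of $\bar x$, $\bar x\bar z$ and $\bar x\bar z^2$, as one sees by diagonalizing $\bar x$ and $\bar z$ over an extension field. One of these spaces has order at least $|M_i|^{1/3}$.

So each coset of $\langle\bar z\rangle$ contains an element all of whose preimages lie in $E_i$, and the claim follows.

For $x\in P$ let $\ell(x)$ be the sum of $\log|M_i|$ over those $i$ for which $x\in E_i$. Then $0\leq \ell(x)\leq\log|L|$, and the mean of $\ell$ is at least $\frac13\log|L|$. Hence the elements $x\neq1$ with $\ell(x)\geq\eta\log|L|$ form a proportion at least $\frac13-2\eta$ of $P$.

For such an element $x$, either $|x|\geq9$, or $|x|=3$ and $|C_L(x)|\geq|L|^{\eta/3}\geq3/\varepsilon$. In both cases $\mu(xL)\geq6-\varepsilon$, by Lemmas 1.1(3) and 3.1(2). On every other coset of $L$ the mean of $w$ is at least $3$. Therefore
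$$\mu(W)\geq3+\Big(\frac13-2\eta\Big)(3-\varepsilon)=4-\varepsilon+\frac{2\varepsilon^2}9,$$
a contradiction. ∎

**Proposition 4.3.** *Suppose that $\mu(G)\leq4-\varepsilon$ with $\varepsilon>0$. Then either $G$ has a normal nilpotent subgroup of class at most $2$ and $\varepsilon$-bounded index, or $G=N\rtimes P$, where $|N|$ is $\varepsilon$-bounded and $P$ has exponent $3$.*

*Proof.* We may assume that $|G|>1/\varepsilon$. Then $N$ is nilpotent of class at most $2$, by Lemma 3.2.

If $V=N$, then $N=R$. Since $s_3(G)\geq\varepsilon|G|$ by Lemma 1.1(2), Proposition 2.3 shows that $|G:N|$ is $\varepsilon$-bounded.

So let $V\neq N$. By Lemma 4.1, $G/V$ is a $2$-group, and hence $\mu(gV)\geq4$ for all $g\notin V$. It follows that
$$1\geq4-\mu(V)\geq\varepsilon|G:V|.$$
Thus $|G:V|\leq1/\varepsilon$ and $\mu(V)\leq4-\varepsilon$.

Write $V=N\rtimes P$, with $P$ a Sylow $3$-subgroup. If $|P|<9/\varepsilon$, then $N$ again has $\varepsilon$-bounded index. By Lemma 4.2 we may therefore assume that $|N|$ is $\varepsilon$-bounded.

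If $G\neq V$, then $P$ is abelian by Lemma 4.1. In this case $O_3(V)$ is an abelian normal subgroup of $G$. It contains $C_P(N)$, so its index is $\varepsilon$-bounded.

If $G=V$, let $b$ be the proportion of elements $x\in P$ with $x^3\neq1$. Then $3+6b\leq\mu(P)\leq\mu(G)<4$, so $b<\frac16<\frac29$. By Proposition 2.2(2), $P$ has exponent $3$. ∎

## 5. Zeros of quadratic maps.

Call a bounded set of real numbers *thin* if its closure is contained in $\mathbb Q$. By compactness, finite unions, sums and products of thin sets are thin. A bounded set $S$ is thin provided that $S\setminus(-\delta,\delta)$ is thin for every $\delta>0$. For example, $\{1/m\mid m=1,2,\dots\}$ is thin.

Let $A$ and $B$ be finite abelian groups, written additively. A map $q:A\to B$ is *quadratic* if
$$b(x,y)=q(x+y)-q(x)-q(y)+q(0)$$
is additive in each variable. Let $z(q)$ be the proportion of elements $x\in A$ with $q(x)=0$.

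The use of Proposition 2.1 in the next lemma follows Eberhard's proof [3] that the limit points of the set of commuting probabilities are rational; see also [6].

**Lemma 5.1.** *The set $\mathcal Z$ of the numbers $z(q)$, taken over all quadratic maps between finite abelian groups, is thin.*

*Proof.* We begin with the maps for which $q(0)=0$ and $|B|$ is a fixed integer $e$. For a character $\chi$ of $B$, let $\gamma(\chi)$ be the mean of $\chi(q(x))$ over $x\in A$. Let
$$A_\chi=\{x\in A\mid\chi(b(x,y))=1\text{ for all }y\in A\},\qquad m=|A:A_\chi|.$$
Then $\chi(q(x+y))=\chi(q(x))\chi(q(y))$ whenever $x\in A_\chi$.

If the character $\chi\circ q$ of $A_\chi$ is non-trivial, then $\gamma(\chi)=0$. Otherwise $m\gamma(\chi)$ is a sum of $m$ roots of unity of order dividing $e$, and
$$|\gamma(\chi)|^2=\frac1{|A|^2}\sum_{x,y\in A}\chi\big(q(x)+b(x,y)\big)=\frac1m.$$
The Galois conjugates of $\gamma(\chi)$ are the numbers $\gamma(\chi^j)$ with $(j,e)=1$, and $A_{\chi^j}=A_\chi$.

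Let $\operatorname{Tr}$ be the trace from the $e$-th cyclotomic field to $\mathbb Q$. For a given $m$, the rational number $\operatorname{Tr}\gamma(\chi)$ takes only finitely many values, all of absolute value at most $\varphi(e)/\sqrt m$. So these traces form a thin set. Since $z(q)$ is rational,
$$z(q)=\frac1e\sum_\chi\gamma(\chi)=\frac1{e\varphi(e)}\sum_\chi\operatorname{Tr}\gamma(\chi).$$
Thus the numbers $z(q)$ under consideration form a thin set $\mathcal Z_e$.

Now fix $\delta>0$ and let $q$ be any quadratic map with $z(q)\geq\delta$. By the Cauchy–Schwarz inequality, at least $\delta^4|A|^3$ triples $(u,x,y)$ have the property that $q$ vanishes at $u$, $u+x$, $u+y$ and $u+x+y$. Since
$$b(x,y)=q(u+x+y)-q(u+x)-q(u+y)+q(u),$$
the map $b$ vanishes on a proportion at least $\delta^4$ of $A\times A$.

Make $A\times A\times B$ into a group $D$ by the rule
$$(x,y,c)(x',y',c')=(x+x',\,y+y',\,c+c'+b(x,y')).$$
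Two such elements commute if $b(x,y')=b(x',y)=0$, so $cp(D)\geq\delta^8$. Let $H$ be the normal subgroup of $D$ given by Proposition 2.1, and put
$$A_0=\{x\in A\mid(x,0,0)\in H\text{ and }(0,x,0)\in H\}.$$
Then $A_0$ is a subgroup of $\delta$-bounded index. The subgroup $B_0$ generated by $b(A_0,A_0)$ embeds in $H'$, so it has $\delta$-bounded order.

Consider a coset of $A_0$ which contains a zero $u$ of $q$. The map $x\mapsto q(u+x)+B_0$ is a homomorphism from $A_0$ to $B/B_0$. Let $A_1$ be its kernel. Then $q_1(x)=q(u+x)$ defines a quadratic map $A_1\to B_0$ with $q_1(0)=0$, and the proportion of zeros of $q$ in $u+A_0$ is $z(q_1)/|A_0:A_1|$.

Hence $z(q)$ is the mean of a $\delta$-bounded number of terms. Each term is either $0$ or of the form $z/m$, where $m$ is a positive integer, $z\in\mathcal Z_e$ and $e$ is $\delta$-bounded. So $\mathcal Z\cap[\delta,1]$ is thin for every $\delta>0$, and the lemma follows. ∎

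**Lemma 5.2.** *Let $A$ be a normal nilpotent subgroup of $G$ of class at most $2$, let $g\in G$ and let $n\geq1$. Then the proportion of solutions of $x^n=1$ in $gA$ lies in the thin set*
$$\{0\}\cup\{z/m\mid z\in\mathcal Z,\ m=1,2,\dots\}.$$

*Proof.* We may assume that the coset contains a solution, and then that $g^n=1$. For $a\in A$ put
$$\theta(a)=(ga)^n=a^{g^{n-1}}\cdots a^ga.$$
Since $A'\leq Z(A)$, we have $\theta(aa')=\theta(a)\theta(a')\beta(a,a')$, where $\beta(a,a')$ is a fixed product of commutators of the form $[a'^{g^i},a^{g^j}]$. In particular, $\beta$ induces a map $A/A'\times A/A'\to A'$ which is a homomorphism in each variable.

It follows that $W=\{a\in A\mid\theta(a)\in A'\}$ is a subgroup containing $A'$, and that $J=\theta(A')$ is a subgroup of $A'$. Moreover, $\theta$ induces a quadratic map $q:W/A'\to A'/J$. Each coset of $A'$ on which $q$ vanishes contains exactly $|A'|/|J|$ solutions of $\theta(a)=1$, and there are no other solutions. So the required proportion is $z(q)/(|A:W||J|)$. ∎

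## 6. Some groups of exponent dividing 8.

We now construct $2$-groups in which almost all elements have order $4$ or $8$, in any desired ratio. They are central extensions of wreath products, of the kind introduced by P. Hall [5].

**Lemma 6.1.** *Let $T$ be an elementary abelian $2$-group, written additively, and let $f:T\to\mathbb F_2$ be any function with $f(0)=0$. Let $a$ be the proportion of elements of $T$ at which $f$ is non-zero. Then there is a group $G_f$ of exponent dividing $8$ such that*
$$\frac{i_8(G_f)}{|G_f|}=\frac a2\qquad\text{and}\qquad\frac{i_2(G_f)+1}{|G_f|}\leq\frac1{|T|}+2^{-|T|/2}.$$

*Proof.* Let $E$ be the group generated by a central element $z$ and elements $e_s$, $s\in T$, subject to the relations
$$z^2=e_s^2=1,\qquad[e_s,e_t]=z^{f(s+t)}.$$
Let $M=\mathbb F_2^T$, with standard basis $(u_s)$. Clearly $|E|\leq2|M|$.

To see that equality holds, fix a linear order on $T$. Define a bilinear form $\beta$ on $M$ by $\beta(u_s,u_t)=f(s+t)$ if $s>t$, and $\beta(u_s,u_t)=0$ otherwise. Then $M\times\mathbb F_2$, with the product
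$$(m,c)(m',c')=(m+m',\,c+c'+\beta(m,m')),$$
is a quotient of $E$. Thus $z\neq1$ and $E/\langle z\rangle=M$.

The group $T$ acts on $E$ by $e_s^\tau=e_{s+\tau}$ and $z^\tau=z$, since this preserves the relations. Put $G_f=E\rtimes T$.

If $y\in E$ has image $m\in M$, then $y^2=z^{Q(m)}$, where $Q$ is a $T$-invariant quadratic form on $M$. Its polar form $B$ is given by $B(u_s,u_t)=f(s+t)$.

Let $g=\tau y$ with $\tau\in T$, and let $m=\sum_sm_su_s$ be the image of $y$. Then $g^2=y^\tau y$ has image $m+m^\tau$ in $M$, and so $g^4=z^{Q(m+m^\tau)}$. We have
$$Q(m+m^\tau)=B(m,m^\tau)=\sum_{s,t\in T}m_sm_tf(s+t+\tau)=f(\tau)\sum_{s\in T}m_s,$$
because the terms with $s\neq t$ cancel in pairs. Hence $g^8=1$, and $|g|=8$ exactly when $f(\tau)=1$ and $\sum_sm_s=1$. This gives the first formula.

If $g^2=1$, then $m^\tau=m$. For each $\tau\neq0$, this holds for a proportion $2^{-|T|/2}$ of the elements of $M$. The second estimate follows. ∎

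## 7. Proofs of Theorems A, B and C.

*Proof of Theorem A.* Let $0\leq\rho<1$. Choose a positive integer $r$ with $2^{-r}<1-\rho$, and then $a\in[0,1]$ with $1-(1-a/2)^r=\rho$. For each $n$ choose a function $f_n:\mathbb F_2^n\to\mathbb F_2$ with $f_n(0)=0$, in such a way that the proportion of non-zero values of $f_n$ tends to $a$.

Let $G_n$ be the direct product of $r$ copies of $G_{f_n}$. By Lemma 6.1, the proportions of elements of order $8$, of order $4$ and of order at most $2$ in $G_n$ tend to $\rho$, $1-\rho$ and $0$, respectively.

Let $H$ be a group with no elements of order $4$, and let $\lambda(H)$ be the mean of the odd part of $|h|$ over $h\in H$. If $g\in G_n$ has order $4$ or $8$, then the order of $(g,h)$ is $|g|$ times the odd part of $|h|$. Therefore
$$\lim_{n\to\infty}o(G_n\times H)=4(1+\rho)\lambda(H).$$
So the closure of $\mathcal O$ contains the interval $[4\lambda(H),8\lambda(H)]$.

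Take $H=1$, $H=S_3$, and $H=C_p$ for the odd primes $p$. The corresponding values of $\lambda(H)$ are
$$1,\quad\frac53,\quad\frac73,\quad\frac{21}5,\quad\dots,\quad p-1+\frac1p,\quad\dots$$
They tend to infinity, and by Bertrand's postulate each of them is at most twice the preceding one. Hence the intervals cover $[4,\infty)$. All the groups $G_n\times H$ are supersolvable. ∎

We prove Theorem C before Theorem B, which depends on it.

*Proof of Theorem C.* Let $o(G)\leq4-\varepsilon$.

If $i_2(G)+1\leq\varepsilon|G|/4$, then $\mu(G)\leq4-\varepsilon/2$ by Lemma 1.1(1), and Proposition 4.3 applies.

If $i_2(G)+1>\varepsilon|G|/4$, then $cp(G)\geq\varepsilon^2/16$ by (2.1). Let $H$ be as in Proposition 2.1. Then $C_H(H')$ is a normal nilpotent subgroup of $G$, of class at most $2$ and $\varepsilon$-bounded index.

So either condition (2) of the theorem holds, or $G$ has a normal nilpotent subgroup $A$ of class at most $2$ and $\varepsilon$-bounded index. It remains to bound the exponent of $A$.

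Let $e$ be the exponent of $A/A'$. In this abelian group a proportion at least $\varphi(e)/e$ of the elements have order $e$. Hence
$$\varphi(e)\leq o(A/A')\leq o(A)\leq|G:A|\,o(G)<4|G:A|,$$
and $e$ is $\varepsilon$-bounded. Since $[a,b]^e=[a^e,b]=1$ for $a,b\in A$, the exponent of $A$ divides $e^2$. ∎

*Proof of Theorem B.* Fix $\varepsilon>0$ and let $k$ be as in Theorem C. It is enough to show that the average orders of the groups satisfying condition (1) or (2) of that theorem form a thin set.

Suppose that $G$ satisfies (1). Then its exponent divides $d=(k^2)!$. For $n\mid d$ let $\pi_n(G)$ be the proportion of solutions of $x^n=1$ in $G$. By Möbius inversion,
$$o(G)=\sum_{n\mid d}c_n\pi_n(G),$$
where the integers $c_n$ depend only on $d$. By Lemma 5.2, each $\pi_n(G)$ is the mean of at most $k$ numbers from a fixed thin set. So these values of $o(G)$ form a thin set.

Suppose now that $G=N\rtimes P$ satisfies (2). Let $g=xy$ with $x\in P$ and $y\in N$. Then
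$$g^3=y^{x^2}y^xy$$
depends only on $y$ and on the automorphism of $N$ induced by $x$. Hence the mean $\nu$ of $3|g^3|$ over $G$ is determined by $N$ and by the image of $P$ in $\operatorname{Aut}(N)$. As $|N|\leq k$, there are only finitely many possibilities for $\nu$ and for $o(N)$.

We have $3|g^3|=|g|$ if $x\neq1$, and $3|g^3|=3|g|$ if $x=1$. Therefore
$$o(G)=\nu-\frac{2\,o(N)}{|P|},$$
and these values also form a thin set.

Thus every limit point of $\mathcal O$ below $4$ is rational. In particular, the closure of $\mathcal O$ contains no subinterval of $[1,4]$ of positive length. ∎

**Remark.** The limit points below $4$ accumulate at $4$. Let $F_m$ be the Frobenius group with elementary abelian kernel of order $4^m$ and complement of order $3$. The last formula gives
$$o(F_m\times C_3^n)=4-4^{-m}-\frac{2(2-4^{-m})}{3^{n+1}},$$
so $4-4^{-m}$ is a limit point of $\mathcal O$ for every $m\geq1$.
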